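\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ci}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\eqd}{\overset{\mathrm d}{=}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Markov Couplings over a Common Image]{Markov Couplings over a Common Image:\\ Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crane, Holroyd and Russell proved that two homogeneous Markov chains on countable state spaces with a common Markov image have a homogeneous Markov coupling over that image, namely the conditionally independent one. We determine how far each of the two hypotheses can be relaxed.

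For surjections $f:A\to C$ and $g:B\to C$ of standard Borel spaces, the theorem holds for all chains if and only if $C$ is countable or every point of $C$ has a countable fibre under $f$ or $g$. In all other cases there are stationary chains that have no Markov coupling over their common image. We also characterise the image processes for which the theorem holds, in a class containing all Markov chains and all countable-valued processes. In the countable case the Markov property is replaced by a weaker condition: for two histories with the same last state, the likelihood ratio of the futures takes at most one value besides $0$ and $\infty$. The method also covers countable chains in continuous time, with no bound on the jump rates.
\end{abstract}

\maketitle

\section{Introduction}

\begin{thm}[Borel state spaces]\label{thm:spaces}
Let $f:A\to C$ and $g:B\to C$ be Borel surjections between standard Borel spaces. Call $(X,Y,Z)$ admissible if $X,Y,Z$ are homogeneous Markov chains on $A,B,C$, indexed by $t=0,1,2,\dots$, with
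\[ (f(X_t))_{t\ge0}\eqd Z\eqd (g(Y_t))_{t\ge0}. \]
The following are equivalent.
\begin{enumerate}[\rm(a)]
\item Either $C$ is countable, or for each $c\in C$ at least one of $f^{-1}(c)$ and $g^{-1}(c)$ is countable.
\item For every admissible triple, $X$ and $Y$ have a coupling that is a homogeneous Markov chain, satisfies $f(X_t)=g(Y_t)$ for all $t$, and makes $X$ and $Y$ conditionally independent given this common image process.
\item For every admissible triple of stationary chains, $X$ and $Y$ have a coupling that is a Markov chain, homogeneous or not, and satisfies $f(X_t)=g(Y_t)$ for all $t$.
\end{enumerate}
\end{thm}

\begin{remark}
The main theorem of Crane, Holroyd and Russell \cite[Theorem~1]{CHR} is statement (b) with $A$, $B$ and $C$ all countable. By Theorem~\ref{thm:spaces}, countability of any one of the three suffices. On the other hand, even (c) is false when $f$ and $g$ are coordinate projections $\mathbb R^2\to\mathbb R$. Example~\ref{ex:square} gives an explicit counterexample with three time steps.
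\end{remark}

Our second theorem fixes the image process, which need not be Markov, and lets the chains above it vary. Let $Z=(Z_t)_{t\ge0}$ be a process on a standard Borel space $C$. A \textbf{lift} of $Z$ is a Markov chain $X$ on a standard Borel space, with a Borel map $f$ such that $f(X):=(f(X_t))_{t\ge0}\eqd Z$. A coupling of lifts $(X,f)$ and $(Y,g)$ is \textbf{over} $Z$ if $f(X)=g(Y)$ a.s. The \textbf{conditionally independent coupling} samples $Z$, and then samples $X$ and $Y$ independently from their conditional laws given $f(X)=Z$ and $g(Y)=Z$.

Let $T$ be either a constant time or a \textbf{geometric} time, meaning that $\PP(T=t)=2^{-t-1}$ for $t\ge0$ and $T$ is independent of the processes. Define the past, present and future
\begin{equation}\label{eq:UV}
U=(Z_0,\dots,Z_T),\qquad \zeta=Z_T,\qquad V=(Z_T,Z_{T+1},\dots).
\end{equation}
The length of $U$ records $T$. Let $\mu_c$, $\nu_c$ and $\lambda_c$ be the laws of $U$, $V$ and $(U,V)$ given $\zeta=c$. Call $Z$ \textbf{regular} if, for each constant $T$,
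\begin{equation}\label{eq:reg}
\lambda_c(du,dv)=w_c(u,v)\,\mu_c(du)\,\nu_c(dv)\quad\text{for a.e. }c,
\end{equation}
for some density $w$. Taking mixtures shows that such a density then exists for geometric $T$ too. Every Markov chain is regular, with $w\equiv1$ for constant $T$. Every process with $C$ countable is regular, because $U$ is then countable-valued. Consider two conditions.
\begin{enumerate}[(I)]
\item Almost surely, $\mu_\zeta(\{U\})>0$ or $\nu_\zeta(\{V\})>0$.
\item For a.e.\ $c$ and $\mu_c\otimes\mu_c\otimes\nu_c\otimes\nu_c$-a.e.\ $(u,u',v,v')$,
\[ w_c(u,v)\,w_c(u',v')=w_c(u,v')\,w_c(u',v) \]
whenever all four factors are positive.
\end{enumerate}

\begin{thm}[Image processes]\label{thm:image}
Let $Z$ be a regular process.
\begin{enumerate}[\rm(1)]
\item The following are equivalent.
\begin{enumerate}[\rm(a)]
\item The conditionally independent coupling of any two lifts is Markov.
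\item Any two homogeneous lifts have a Markov coupling over $Z$.
\item Conditions {\rm(I)} and {\rm(II)} hold for every constant $T$.
\end{enumerate}
\item The conditionally independent coupling of any two homogeneous lifts is a homogeneous Markov chain if and only if {\rm(I)} and {\rm(II)} hold for geometric $T$.
\end{enumerate}
If $C$ is countable, both parts remain true when only lifts with countable state spaces are allowed.
\end{thm}

In each of the two main cases, one of the conditions is automatic.

\begin{cor}[Markov image]\label{cor:markov}
Let $Z$ be a homogeneous Markov chain on a standard Borel space. Suppose that for each $t$, almost surely, at least one of the conditional laws of $(Z_s)_{s\le t}$ and of $(Z_s)_{s\ge t}$ given $Z_t$ is purely atomic. Then the conditionally independent coupling of any two homogeneous lifts is a homogeneous Markov chain. If this hypothesis fails, then $Z$ has two homogeneous lifts with no Markov coupling over $Z$.
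\end{cor}

When $C$ is countable, a \textbf{history} is a word $u$ such that $\PP((Z_0,\dots,Z_t)=u)>0$ for some $t$. Let $\nu^u$ be the law of $(Z_s)_{s\ge t}$ given this event. Two histories with the same last letter \textbf{agree} if, outside a null set, the likelihood ratio $d\nu^u/d\nu^{u'}$ takes at most one value in $(0,\infty)$. The values $0$ and $\infty$ are unrestricted.

\begin{cor}[Countable image]\label{cor:countable}
Let $Z$ be any process on a countable set. The conditionally independent coupling of any two homogeneous lifts is a homogeneous Markov chain if and only if any two histories with the same last letter agree. Any two lifts have a Markov coupling over $Z$ if and only if any two histories with the same last letter and the same length agree.
\end{cor}

\begin{remark}
The hypothesis of \cite{CHR}, that $Z$ is a homogeneous Markov chain, is the case where all these ratios equal $1$. An example in \cite{CHR} shows that it cannot simply be omitted. The condition of Corollary~\ref{cor:countable} is strictly weaker: it holds for a Markov chain conditioned on any event of positive probability (Example~\ref{ex:cond}).
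\end{remark}

When some lifts of $Z$ are bad, a one-sided condition on just one of the two lifts is enough to restore the conclusion.

\begin{cor}[Dominated lifts]\label{cor:dom}
Let $X$ be a homogeneous lift of a homogeneous Markov chain $Z=f(X)$, and let $T$ be geometric. Suppose that almost surely
\[ \PP(U\in\cdot\mid X_T)\ll\mu_\zeta\quad\text{or}\quad \PP(V\in\cdot\mid X_T)\ll\nu_\zeta . \]
Then the conditionally independent coupling of $X$ with any homogeneous lift is a homogeneous Markov chain. The hypothesis holds if $f$ is a strong lumping, if $f$ is an exact lumping, or if $X$ has a transition density with respect to a $\sigma$-finite measure.
\end{cor}

There are also versions for other time sets. A transition function $(p_t)$ on a countable set is \textbf{standard} if $p_t(a,a)\to1$ as $t\downarrow0$ for all $a$. This allows unbounded rates and instantaneous states.

\begin{cor}[Continuous time]\label{cor:cts}
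Let $X,Y,Z$ be homogeneous Markov chains on countable sets, indexed by $[0,\infty)$, with standard transition functions and $f(X)\eqd Z\eqd g(Y)$. Then $X$ and $Y$ have a coupling that is a homogeneous Markov chain with a standard transition function, such that $f(X_t)=g(Y_t)$ a.s.\ for each $t$, and $X,Y$ are conditionally independent given $f(X)$.
\end{cor}

\begin{cor}[Two-sided time]\label{cor:stat}
Let $X,Y,Z$ be stationary Markov chains on standard Borel spaces, indexed by $\mathbb Z$, with $f(X)\eqd Z\eqd g(Y)$ for Borel maps $f,g$. If for each $c$ one of $f^{-1}(c)$, $g^{-1}(c)$ is countable, then the conditionally independent coupling is a stationary Markov chain.
\end{cor}

In \cite{CHR} the continuous-time statement is announced for uniformizable chains, and the two-sided statement is proved for countable state spaces.

\subsection*{The construction}
The coupling is the same as in \cite{CHR}, but we argue in the opposite direction. There, a transition matrix is built from an eigenvector obtained as a martingale limit, and conditional independence is verified at the end. Here conditional independence is the definition. We show that $W=(X,Y)$ is a homogeneous Markov chain exactly when $U$ and $V$ are conditionally independent given $W_T$, for geometric $T$. Its transition kernel is then the law of $W_{T+1}$ given $W_T$. (A geometric time also appears in \cite{CHR}, where it supplies initial laws with full support.)

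The counterexamples come from a function $\Gamma$ of $(U,V)$ whose level sets are $2\times2$ rectangles with non-product conditional weights. If $U$ and $V$ are independent and discrete, no such function exists. If they are independent and atomless, a Jacobian produces one.

\subsection*{Organisation of the paper}
Section~\ref{sec:back} discusses earlier work and lists the standard facts we use. Section~\ref{sec:proof} proves Theorems~\ref{thm:spaces} and~\ref{thm:image}, Section~\ref{sec:cor} proves the corollaries, and Section~\ref{sec:ex} gives examples. No result of \cite{CHR} is used in the proofs.

\subsection*{What remains open}
We do not classify processes that are not regular; see Example~\ref{ex:irreg}. In Theorem~\ref{thm:image}(2), the necessity concerns the conditionally independent coupling only: if the conditions fail for geometric $T$ alone, we do not decide whether some other homogeneous coupling always exists. We also make no claim in two-sided time when $C$ is countable and the fibres are not.

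\section{Lumpings and conditional independence}\label{sec:back}

We write $U\ci V\mid G$ for conditional independence of $U$ and $V$ given $G$.

\subsection{Earlier work}
A map $f$ is a \textbf{strong lumping} of $X$ if the law of $f(X)$ started from $a$ depends only on $f(a)$. It is an \textbf{exact lumping} if the law of $X_t$ given $(f(X_s))_{s\le t}$ is $\Lambda(f(X_t),\cdot)$ for a fixed kernel $\Lambda$, as under the condition of Rogers and Pitman \cite{RP}. The coupling results on uncountable spaces that we know of assume structure of this kind. Edalat \cite{Ed} treated two strong lumpings on analytic spaces, and Pachl and S\'anchez Terraf \cite{PST} extended his result. Their theorems concern kernels and all starting points, whereas we fix the initial laws, as in \cite{CHR}. On countable spaces, \cite{CHR} treats one strong or exact lumping and relates the coupling to the intertwinings of Diaconis and Fill \cite{DF}.

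Our argument leads to the implication
\begin{equation}\label{eq:rule}
\begin{gathered}
U\ci V,\quad U\ci V\mid\xi,\quad U\ci V\mid\eta,\quad \xi\ci\eta\mid(U,V)\\
\Longrightarrow\quad U\ci V\mid(\xi,\eta).
\end{gathered}
\end{equation}
For finite-valued variables this is a known inference rule from the work of Mat\'u\v s and Studen\'y; see \cite{St21}, and \cite[Chapter~2]{St05} for laws with a joint density. A related principle underlies the lemma of Schramm and Sheffield \cite{SS} that a conditionally independent union of local sets is local. Proposition~\ref{prop:dom} below proves \eqref{eq:rule} under one-sided absolute continuity, and Example~\ref{ex:square} shows that some such assumption is needed. The idea that a Jacobian can destroy a conditional independence valid for discrete variables goes back at least to an example of Spirtes \cite{Sp} on feedback models.

\subsection{Standard facts}
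All random variables take values in standard Borel spaces, and all functions are Borel. Thus regular conditional laws exist, and densities between kernels can be chosen jointly Borel \cite{Kal}. We use two elementary facts.
\begin{enumerate}[(F1)]
\item If $\zeta$ is a function of $G$, then $U\ci V\mid G$ holds if and only if it holds under $\PP(\cdot\mid\zeta=c)$ for a.e.\ $c$.
\item Suppose that $U\ci V\mid G$ under a finite measure $\MM$. Let $\MM'$ be a finite measure with an $\MM$-density that, under a.e.\ conditional law given $G$, a.s.\ equals a function of $U$ times a function of $V$. Then $U\ci V\mid G$ under $\MM'$.
\end{enumerate}
We also use three results from \cite[Sections 15 and 18]{Kec}. Every standard Borel space has a Borel injection into every uncountable one. A Borel set with countable sections is a countable union of Borel graphs (Lusin--Novikov). A Borel surjection has a Borel right inverse on a Borel set of full measure, for any given probability measure on its range (Jankov--von Neumann).

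\section{Proof of the main results}\label{sec:proof}

\subsection{Outline}
We first reduce both theorems to a question about a single time. Let $U,V,\zeta$ be random variables such that $\zeta$ is a function of $U$ and also of $V$.

\begin{dfn}
A \textbf{screen} is a random variable $\xi$ such that $\zeta$ is a function of $\xi$ and $U\ci V\mid\xi$. A \textbf{joining} of screens $\xi,\eta$ is a law of $(U,V,\xi,\eta)$ extending the laws of $(U,V,\xi)$ and $(U,V,\eta)$. It is \textbf{screening} if $U\ci V\mid(\xi,\eta)$. The \textbf{conditionally independent joining} is the one with $\xi\ci\eta\mid(U,V)$.
\end{dfn}

Section~\ref{ss:red} passes from lifts to screens. Section~\ref{ss:com} gives a tool for proving that a joining is screening, and Section~\ref{ss:obs} gives an obstruction. Section~\ref{ss:class} shows that under \eqref{eq:reg} one of the two always applies. Sections~\ref{ss:image} and~\ref{ss:spaces} turn screens back into chains.

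\subsection{From lifts to screens}\label{ss:red}
For a process $X$, put $X^-=(X_0,\dots,X_T)$ and $X^+=(X_T,X_{T+1},\dots)$. Then $X$ is Markov if and only if
\begin{equation}\label{eq:MT}
X^-\ci X^+\mid X_T
\end{equation}
for every constant $T$. Moreover, $X$ is a homogeneous Markov chain if and only if \eqref{eq:MT} holds for geometric $T$. Indeed, for a homogeneous chain the law of $X^+$ given $X^-$ is that of the chain started from $X_T$. Conversely, assume \eqref{eq:MT} and let $K(x,\cdot)$ be the law of $X_{T+1}$ given $X_T=x$. Conditioning on $\{T=t\}$, which has positive probability and is independent of $X$, shows that $K(X_t,\cdot)$ is the law of $X_{t+1}$ given $X_0,\dots,X_t$.

\begin{lem}\label{lem:red}
Let $W=(X,Y)$ be the conditionally independent coupling of two lifts of $Z$ that satisfy \eqref{eq:MT}. Then $\xi=X_T$ and $\eta=Y_T$ are screens for \eqref{eq:UV}, and their joining is the conditionally independent one. If it is screening, then $W$ satisfies \eqref{eq:MT}.
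\end{lem}

\begin{proof}
Since $U$ is a function of $X^-$ and $V$ is a function of $X^+$, \eqref{eq:MT} shows that $\xi$ is a screen. It also shows that, given $(U,V,\xi)$, the variables $X^-$ and $X^+$ are independent, with laws depending only on $(U,\xi)$ and $(V,\xi)$ respectively. The same holds for $Y$ and $\eta$.

Knowing $(U,V)$ is the same as knowing $(T,Z)$. So $(X^-,X^+)$ and $(Y^-,Y^+)$ are independent given $(U,V)$, and in particular $\xi\ci\eta\mid(U,V)$. Hence, given $(U,V,\xi,\eta)$, the four variables $X^\pm,Y^\pm$ are independent, with the laws just described. For bounded $F$ and $G$ this gives
\[ \EE[F(W^-)G(W^+)\mid U,V,\xi,\eta]=\phi_F(U,\xi,\eta)\,\psi_G(V,\xi,\eta), \]
where $\phi_F$ and $\psi_G$ are the conditional expectations of the two factors. If $U\ci V\mid(\xi,\eta)$, the expectation of the right side given $(\xi,\eta)$ factorises. Thus $W^-\ci W^+\mid W_T$.
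\end{proof}

\subsection{A change of measure}\label{ss:com}
Let $\PP$ be the conditionally independent joining of screens $\xi,\eta$. Define a second law $\MM$ as follows: sample $(U,V,\eta)$ as under $\PP$, and then sample $\xi$ from $\PP(\xi\in\cdot\mid V)$, ignoring $U$ and $\eta$.

\begin{lem}\label{lem:com}
Under $\MM$ we have $U\ci V\mid(\xi,\eta)$. Suppose that, almost surely on an event $E\in\sigma(\xi)$,
\[ \PP(U\in du\mid\xi)=r(u,V,\xi)\,\PP(U\in du\mid V). \]
Then the restriction of $\PP$ to $E$ has $\MM$-density $\mathbf 1_E\,r(U,V,\xi)$.
\end{lem}

\begin{proof}
Under $\MM$ we have $U\ci V\mid\eta$ and $U\ci\xi\mid(V,\eta)$. Hence $U\ci(V,\xi)\mid\eta$, which gives the first claim.

For the second, sample the variables in the order $(V,\xi)$, $U$, $\eta$. The pair $(V,\xi)$ has the same law under both measures. Given this pair, $U$ has law $\PP(U\in\cdot\mid\xi)$ under $\PP$ and law $\PP(U\in\cdot\mid V)$ under $\MM$. Given $(U,V,\xi)$, the variable $\eta$ has law $\PP(\eta\in\cdot\mid U,V)$ under both.
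\end{proof}

\begin{prop}\label{prop:dom}
Suppose that $U\ci V\mid\zeta$. Suppose also that, almost surely under the conditionally independent joining, at least one of the following holds:
\[
\begin{aligned}
\PP(U\in\cdot\mid\xi)&\ll\mu_\zeta,&\qquad \PP(V\in\cdot\mid\xi)&\ll\nu_\zeta,\\
\PP(U\in\cdot\mid\eta)&\ll\mu_\zeta,& \PP(V\in\cdot\mid\eta)&\ll\nu_\zeta .
\end{aligned}
\]
Then this joining is screening. In particular it is screening if, for a.e.\ $c$, one of $U$, $\xi$, $\eta$ is countable-valued under $\PP(\cdot\mid\zeta=c)$.
\end{prop}

\begin{proof}
By (F1) we may take $\zeta$ constant, so that $\PP(U\in\cdot\mid V)=\mu$. On the event $E$ that the first relation holds, Lemma~\ref{lem:com} applies with a density $r(u,\xi)$ that does not involve $V$. By (F2), $U\ci V\mid(\xi,\eta)$ under the restriction of $\PP$ to $E$. The other three events are symmetric. All four lie in $\sigma(\xi,\eta)$ and together they have probability one, so the joining is screening.

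If $U$ is countable-valued, then a.s.\ $\PP(U\in\cdot\mid\xi)$ is carried by the atoms of $\mu$. If $\xi$ is countable-valued, then a.s.\ $\PP(U\in\cdot\mid\xi)$ is obtained by conditioning on an event of positive probability. In both cases the first relation holds. The case of $\eta$ is the same.
\end{proof}

\subsection{An obstruction}\label{ss:obs}

\begin{lem}\label{lem:obs}
Let $\Gamma$ be a function of $(U,V)$ and let $\partial$ be a value with $\PP(\Gamma\ne\partial)>0$. Suppose that on $\{\Gamma\neq\partial\}$ the variable $\zeta$ is a function of $\Gamma$, and $U$ takes one of two distinct values $u_1(\Gamma),u_2(\Gamma)$. Put $p_i=\PP(U=u_i(\Gamma)\mid\Gamma,V)$. Suppose that for some constants $0<\theta<\theta'$ the events
\[ E_1=\{0<p_1\le\theta p_2\},\qquad E_2=\{0<\theta'p_2\le p_1\} \]
both have positive probability given $\Gamma$, a.s.\ on $\{\Gamma\ne\partial\}$. Then there are two screens with no screening joining. They are countable-valued if $\Gamma$ and $U$ are.
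\end{lem}

\begin{proof}
Write $u_i=u_i(\Gamma)$. Let $\varepsilon\in\{0,1\}$ vanish when $\Gamma=\partial$, and otherwise let
\[
\PP(\varepsilon=1\mid U,V)=
\begin{cases}
\min\{1,\ \theta p_2/p_1\}&\text{if }U=u_1,\\
\min\{1,\ p_1/(\theta p_2)\}&\text{if }U=u_2.
\end{cases}
\]
Then, on $\{\Gamma\neq\partial\}$,
\begin{equation}\label{eq:flag}
\PP(\varepsilon=1,U=u_1\mid\Gamma,V)=\min\{p_1,\theta p_2\}=\theta\,\PP(\varepsilon=1,U=u_2\mid\Gamma,V).
\end{equation}
So given $\varepsilon=1$ and $(\Gamma,V)$, the odds of $u_1$ against $u_2$ are $\theta$, whatever the value of $V$. Put $\xi=(1,\Gamma)$ if $\varepsilon=1$, and $\xi=(0,U)$ if $\varepsilon=0$. This is a screen. Define $\varepsilon'$ and $\eta$ in the same way with $\theta'$ in place of $\theta$.

Take any joining, and let $H=\{\varepsilon=\varepsilon'=1\}$. On $\{\Gamma\neq\partial\}$ put
\[ n_{ij}=\PP(H\cap\{U=u_i\}\cap E_j\mid\Gamma). \]
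On $\{U=u_1\}\cap E_1$ and on $\{U=u_2\}\cap E_2$, both $\varepsilon$ and $\varepsilon'$ equal $1$ a.s. Therefore
\[ n_{11}=\EE[p_1\mathbf 1_{E_1}\mid\Gamma]>0,\qquad n_{22}=\EE[p_2\mathbf 1_{E_2}\mid\Gamma]>0. \]
By \eqref{eq:flag} for $\varepsilon$ we have $n_{12}\le\theta n_{22}$. By \eqref{eq:flag} for $\varepsilon'$ we have $n_{21}\le n_{11}/\theta'$. Hence
\begin{equation}\label{eq:det}
n_{12}n_{21}\le(\theta/\theta')\,n_{11}n_{22}<n_{11}n_{22}.
\end{equation}

The event $H$ lies in $\sigma(\xi,\eta)$. Since $\Gamma$ is a function of $(U,V)$, on $H$ we have $\xi=\eta=(1,\Gamma)$. If the joining were screening, we would thus have $U\ci V\mid\Gamma$ under $\PP(\cdot\mid H)$. As $E_1,E_2\in\sigma(\Gamma,V)$, this would give $n_{12}n_{21}=n_{11}n_{22}$, contradicting \eqref{eq:det}.
\end{proof}

To find such a $\Gamma$ in the atomless case, we use four affine maps $\Phi_{ij}(x,y)=(s_i,s_j')$ from $(0,1)^2$ into $(0,5)^2$, where
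\begin{equation}\label{eq:Phi}
s_1=x,\qquad s_2=1+y,\qquad s_1'=x+y,\qquad s_2'=2+x+2y .
\end{equation}
They are injective, and their images are disjoint because $s_1<1<s_2$ and $s_1'<2<s_2'$. The absolute values of their Jacobians are
\begin{equation}\label{eq:J}
(J_{ij})=\begin{pmatrix}1&2\\1&1\end{pmatrix},
\end{equation}
a matrix of rank two.

\subsection{When screens can be combined}\label{ss:class}

\begin{prop}\label{prop:class}
Assume \eqref{eq:reg}. If {\rm(I)} and {\rm(II)} hold, then the conditionally independent joining of any two screens is screening. Otherwise there are two screens with no screening joining, and they can be taken countable-valued if $U$ is.
\end{prop}

\begin{proof}
\emph{Case 1: {\rm(I)} and {\rm(II)} hold.} By (F1) we may take $\zeta$ constant. Let $\mathcal U$ and $\mathcal V$ be the countable sets of atoms of $\mu$ and $\nu$. By (I),
\[ \PP(U\notin\mathcal U\mid\xi)\,\PP(V\notin\mathcal V\mid\xi)=\PP(U\notin\mathcal U,\,V\notin\mathcal V\mid\xi)=0\quad\text{a.s.} \]
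By symmetry it is therefore enough to prove $U\ci V\mid(\xi,\eta)$ on the event $E=\{\PP(U\in\mathcal U\mid\xi)=1\}$.

We have $\PP(U\in du\mid V)=w(u,V)\mu(du)$. For $u\in\mathcal U$, the variable $\PP(U=u\mid\xi)=\PP(U=u\mid\xi,V)$ vanishes a.s.\ on $\{w(u,V)=0\}$. So Lemma~\ref{lem:com} applies on $E$ with
\[ r(u,v,\xi)=\frac{\PP(U=u\mid\xi)}{\mu(\{u\})\,w(u,v)}\quad\text{if $u\in\mathcal U$ and $w(u,v)>0$}, \]
and $r=0$ otherwise.

By (II) there are a $\nu$-null set $N$ and constants $k(u,u')>0$, for $u,u'\in\mathcal U$, such that $w(u,v)=k(u,u')\,w(u',v)$ whenever $v\notin N$ and both sides are positive. Under $\MM$ the pair $(U,V)$ has its original law, so $w(U,V)>0$ and $V\notin N$ a.s. Hence, for $\MM$-a.e.\ $(\xi,\eta)$, the conditional law of $(U,V)$ under $\MM$ is a product $\mu'\otimes\nu'$ such that $\nu'(N)=0$ and $w>0$ a.e.

If $\mu'(\mathcal U)=0$, then $r=0$ a.e. Otherwise fix $u_0\in\mathcal U$ with $\mu'(\{u_0\})>0$. For each $u\in\mathcal U$ with $\mu'(\{u\})>0$, we have $w(u,v)=k(u,u_0)\,w(u_0,v)$ for $\nu'$-a.e.\ $v$. In either case $r$ is $\mu'\otimes\nu'$-a.e.\ a function of $u$ times a function of $v$, and (F2) finishes this case.

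\medskip
\emph{Case 2: {\rm(I)} fails.} The event $D=\{\mu_\zeta(\{U\})=\nu_\zeta(\{V\})=0\}$ has positive probability. Regard $U$ and $V$ as real-valued, by Borel injections. For $c$ with $\PP(D\mid\zeta=c)>0$, let $F_c$ and $G_c$ be the distribution functions of the normalised atomless parts of $\mu_c$ and $\nu_c$. On $D$ put $S=F_\zeta(U)$ and $S'=G_\zeta(V)$. The quantile functions are strictly increasing, and on $D$ they a.s.\ recover $U$ from $(\zeta,S)$ and $V$ from $(\zeta,S')$. By \eqref{eq:reg}, the measure $\PP(D\cap\{(S,S')\in\cdot\}\mid\zeta=c)$ has a Lebesgue density $\rho_c$, which we take jointly Borel.

Whenever $\rho_c$ is not a.e.\ zero, Lebesgue's differentiation theorem gives a dyadic square $Q$ and a rational $k>0$ such that $k\le\rho_c\le1.1k$ on more than $24/25$ of $Q$. There are countably many pairs $(Q,k)$, so one pair works for all $c$ in a Borel set $C_0$ with $\PP(\zeta\in C_0)>0$. Rescale $S$ and $S'$ affinely so that $Q$ becomes $(0,5)^2$, and rescale $\rho_c$ and $k$ accordingly. For $c\in C_0$, the subset $N_c$ of $(0,5)^2$ on which $k\le\rho_c\le1.1k$ fails now has area less than $1$. The maps $\Phi_{ij}$ have disjoint images and $J_{ij}\ge1$, so
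\[ R_c=\{(x,y)\in(0,1)^2:\ \Phi_{ij}(x,y)\notin N_c\text{ for all }i,j\} \]
has positive area.

Set $\Gamma=(\zeta,x,y)$ if $D$ occurs, $\zeta\in C_0$, and $(S,S')=\Phi_{ij}(x,y)$ for some $i,j$ and some $(x,y)\in R_\zeta$. Otherwise set $\Gamma=\partial$. Given $\Gamma=(c,x,y)$, the index $i$ and the variable $U$ determine each other, as do $j$ and $V$. By change of variables, the pair $(i,j)$ has probabilities proportional to $J_{ij}\,\rho_c(\Phi_{ij}(x,y))$, all of them positive. By \eqref{eq:J}, the odds $p_1/p_2$ are at most $1.1$ when $j=1$, and at least $2/1.1>1.8$ when $j=2$. So Lemma~\ref{lem:obs} applies with $\theta=1.1$ and $\theta'=1.8$.

\medskip
\emph{Case 3: {\rm(I)} holds and {\rm(II)} fails.} By (I), $w_c$ vanishes at a.e.\ pair of non-atoms, for a.e.\ $c$. So in a.e.\ quadruple whose four factors in (II) are positive, either $u,u'$ are both atoms or $v,v'$ are both atoms. Exchanging the roles of $U$ and $V$ if necessary, we may assume the following. For a set of $c$ of positive measure, $\mu_c$ has distinct atoms $u_1,u_2$ such that
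\[ o_c(v)=\frac{\mu_c(\{u_1\})\,w_c(u_1,v)}{\mu_c(\{u_2\})\,w_c(u_2,v)} \]
is not $\nu_c$-a.e.\ constant on the set where numerator and denominator are positive. For each such $c$ there are rationals $0<\theta<\theta'$ for which $\{0<o_c\le\theta\}$ and $\{\theta'\le o_c<\infty\}$ both have positive $\nu_c$-measure.

By the Lusin--Novikov theorem, countably many Borel functions of $c$ list the atoms of $\mu_c$. So there is a Borel set $C_0$ of positive measure on which $u_1,u_2$ can be taken Borel in $c$ and $\theta,\theta'$ constant. Set $\Gamma=\zeta$ if $\zeta\in C_0$ and $U\in\{u_1(\zeta),u_2(\zeta)\}$, and $\Gamma=\partial$ otherwise. Then $p_1/p_2=o_\zeta(V)$, and Lemma~\ref{lem:obs} applies.

If $U$ is countable-valued, then Case 2 cannot occur, no exchange is needed in Case 3, and $\Gamma$ is countable-valued. So the screens are countable-valued.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:image}}\label{ss:image}
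Lemma~\ref{lem:red} and Proposition~\ref{prop:class} give (c)$\Rightarrow$(a) in part (1), and the `if' direction of part (2). The implication (a)$\Rightarrow$(b) is trivial.

For the converses, suppose that (I) or (II) fails for a given $T$, constant or geometric. Let $\xi,\eta$ be screens with no screening joining. Define
\[
X_s=\begin{cases}
(0,T,(Z_0,\dots,Z_s))&\text{if }s<T,\\
(1,\xi,(Z_T,\dots,Z_s))&\text{if }s\ge T,
\end{cases}
\]
and let $f$ return the last letter of the word, so that $f(X)=Z$.

We claim that $X$ is a homogeneous Markov chain. A state of the first kind determines the time and all earlier states, so there is nothing to check at such a state. In a state of the second kind, with word $(V_0,\dots,V_k)$, the history of $X$ amounts to $(U,\xi,V_0,\dots,V_k)$. Since $U\ci V\mid\xi$, the law of the next letter $V_{k+1}$ given this history is its law given $(\xi,V_0,\dots,V_k)$. That is a function of the current state alone, which proves the claim.

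Define $Y$ from $\eta$ in the same way. If $C$ is countable then so is the range of $U$, and both lifts can be taken to have countable state spaces.

Suppose that $T=t$ is constant. Then $X_t$ and $Y_t$ carry the same information as $\xi$ and $\eta$. A Markov coupling over $Z$ would satisfy $U\ci V\mid(X_t,Y_t)$, and so would give a screening joining. Hence there is none. This proves (b)$\Rightarrow$(c).

Suppose that $T$ is geometric, and let $W$ be the conditionally independent coupling of $X$ and $Y$. Write $\tau$ and $\tau'$ for the copies of $T$ used to build $X$ and $Y$, so that $(\tau,\xi)\ci(\tau',\eta)\mid Z$. Now let $T$ be a new geometric time, and define $U,V$ from it. The event $H=\{\tau=\tau'=T\}$ says that $X_T$ and $Y_T$ are both of the second kind, with one-letter words. So $H\in\sigma(W_T)$, and on $H$ the variable $W_T$ carries the same information as $(\xi,\eta)$.

Under the restriction of $\PP$ to $H$, the law of $(U,V,\xi,\eta)$ is the conditionally independent joining multiplied by $4^{-T-1}$. This factor is a positive function of $U$. If $W$ were a homogeneous Markov chain, we would have $U\ci V\mid W_T$, and by (F2) that joining would be screening. This contradiction proves the `only if' direction of (2).\qed

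\subsection{Proof of Theorem~\ref{thm:spaces}}\label{ss:spaces}
Assume (a), and take $T$ geometric. Since $Z$ is a homogeneous Markov chain, $U\ci V\mid\zeta$. If $C$ is countable, then $U$ is countable-valued. Otherwise, one of $X_T$ and $Y_T$ is countable-valued given $\zeta=c$, for a.e.\ $c$. Proposition~\ref{prop:dom} and Lemma~\ref{lem:red} now give (b). Clearly (b) implies (c).

Suppose that (a) fails. Then $C$ is uncountable, and some $c_*\in C$ has uncountable fibres under both $f$ and $g$. Take an atomless probability measure $m$ on $C\setminus\{c_*\}$. There is a Borel set of full $m$-measure in $C\setminus\{c_*\}$ on which $f$ and $g$ have Borel right inverses $\sigma_A$ and $\sigma_B$. Split it into Borel sets $C_-$ and $C_+$ of positive measure, and let $U_0,V_0$ be independent with laws $m(\cdot\mid C_-)$ and $m(\cdot\mid C_+)$.

For this pair, with $\zeta$ constant, \eqref{eq:reg} holds and (I) fails. Proposition~\ref{prop:class} gives screens $\xi,\eta$ with no screening joining. After applying Borel injections, we may assume that $\xi\in f^{-1}(c_*)$ and $\eta\in g^{-1}(c_*)$.

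To define $X$, concatenate independent copies of the block
\[ (\sigma_A(U_0),\ \xi,\ \sigma_A(V_0)) \]
and delete the first $0$, $1$ or $2$ terms, uniformly at random and independently of the blocks. The result is stationary. It is a homogeneous Markov chain, because the current state reveals its position in the block and $U_0\ci V_0\mid\xi$. Define $Y$ in the same way from $\sigma_B$ and $\eta$. Both $f(X)$ and $g(Y)$ are distributed as the process $Z$ built from the block $(U_0,c_*,V_0)$. This is a stationary homogeneous Markov chain, because $U_0\ci V_0$.

Suppose that $(X,Y)$ were a Markov coupling over $Z$. The event $\{Z_1=c_*\}$ has probability $1/3$ and is determined by $(X_1,Y_1)$. Conditioned on it, $(Z_0,Z_2,X_1,Y_1)$ would be a screening joining of $\xi$ and $\eta$. So (c) fails.\qed

\section{Variants and corollaries}\label{sec:cor}

\subsection{Markov and countable images}
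\begin{proof}[Proof of Corollary~\ref{cor:markov}]
Here $w\equiv1$ for both constant and geometric $T$, so (II) holds. Condition (I) says that for a.e.\ $c$ one of $\mu_c,\nu_c$ is purely atomic. The kernel $\nu_c$ can be taken the same for all $T$. For geometric $T$, the law $\mu_c$ is a mixture of the laws for constant $T$, and these live on words of different lengths. So (I) holds for geometric $T$ if and only if it holds for all constant $T$. Apply Theorem~\ref{thm:image}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:countable}]
Condition (I) holds since $U$ is countable-valued. For a history $u$ that is an atom of $\mu_c$, we have $w_c(u,\cdot)=d\nu^u/d\nu_c$. So (II) says that any two atoms of $\mu_c$ agree. For geometric $T$ the atoms are all histories ending in $c$, and for $T=t$ they are those of length $t+1$. Apply Theorem~\ref{thm:image}.
\end{proof}

\subsection{Dominated lifts}
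\begin{proof}[Proof of Corollary~\ref{cor:dom}]
The first assertion follows from Proposition~\ref{prop:dom} and Lemma~\ref{lem:red}. For a strong lumping, $\PP(V\in\cdot\mid X_T)=\nu_\zeta$. For an exact lumping, $X_T\ci U\mid\zeta$, and so $\PP(U\in\cdot\mid X_T)=\mu_\zeta$.

Suppose that $X$ has a transition density. Given $\zeta$, the law of $(X_T,X_{T+1})$ is absolutely continuous with respect to a product measure, and hence with respect to the product of its own marginals. Thus a.s.\ $\PP(X_{T+1}\in\cdot\mid X_T)\ll\PP(X_{T+1}\in\cdot\mid\zeta)$. The law of $V$ given $(X_T,X_{T+1})$ depends only on $(\zeta,X_{T+1})$, so $\PP(V\in\cdot\mid X_T)\ll\nu_\zeta$.
\end{proof}

\subsection{Other time sets}
\begin{proof}[Proof of Corollary~\ref{cor:cts}]
A chain with a standard transition function is continuous in probability. Form the conditionally independent coupling at rational times, and extend it to a process $W=(X,Y)$ on $[0,\infty)$ by limits in probability. Each of $X$, $Y$ and $f(X)$ is a.s.\ determined at every time by its values at rational times. So $W$ has the right marginals, $f(X_t)=g(Y_t)$ a.s.\ for each $t$, and $X\ci Y\mid f(X)$.

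Let $I$ be the non-negative part of a countable subgroup of $\mathbb R$ containing $\mathbb Q$. Let $T$ be an independent time that takes each value in $I$ with positive probability. Put $X^-=(T,(X_s)_{s\in I,\,s\le T})$ and $X^+=(X_{T+s})_{s\in I}$, and define $U$ and $V$ from $f(X)$ in the same way. These variables lie in standard Borel spaces, and Section~\ref{ss:red} applies unchanged. Since $X_T$ is countable-valued, Proposition~\ref{prop:dom} gives $W^-\ci W^+\mid W_T$.

Every finite set of times lies in some such $I$. Hence $W$ is Markov, and
\[ p_s(x,x')=\PP(W_{t+s}=x'\mid W_t=x) \]
is the same for all $t$ with $\PP(W_t=x)>0$. On the set of states $x$ for which such a $t$ exists, the matrices $p_s$ are stochastic, and they satisfy the Chapman--Kolmogorov equations by the Markov property. They are standard because $W$ is continuous in probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stat}]
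The law of the conditionally independent coupling is uniquely determined by those of $X$ and $Y$, so it is stationary. Take $T=0$, $X^-=(X_s)_{s\le0}$ and $U=(Z_s)_{s\le0}$. Lemma~\ref{lem:red} holds with the same proof, and Proposition~\ref{prop:dom} applies. This gives the Markov property at time $0$, and hence at all times.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[A Markov image with no Markov coupling]\label{ex:square}
Let $U$ and $V$ be independent and uniform on $(0,5)$. Put $\Gamma=(x,y)$ if $(U,V)=\Phi_{ij}(x,y)$ for one of the maps \eqref{eq:Phi}, and $\Gamma=\partial$ otherwise. Given $\Gamma\ne\partial$, the four corners have weights \eqref{eq:J}. Take $\theta=1$ and $\theta'=2$ in Lemma~\ref{lem:obs}. The parts of these weights carried by $\{\varepsilon=1\}$ and $\{\varepsilon'=1\}$ are
\[ \begin{pmatrix}1&1\\1&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&2\\1/2&1\end{pmatrix}. \]
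Both have rank one, so the three-step processes $(U,\xi,V)$ and $(U,\eta,V)$ are Markov chains. Their common image $(U,*,V)$ has independent terms. In any coupling over it, the part carried by $\{\varepsilon=\varepsilon'=1\}$ has diagonal entries $1$ and off-diagonal entries at most $1$ and $1/2$. It therefore has rank two, and the coupling is not Markov. In particular \eqref{eq:rule} fails here.

By Corollary~\ref{cor:markov}, there are also lifts with no Markov coupling over an i.i.d.\ uniform sequence, and over a random walk with Gaussian steps.
\end{example}

\begin{example}[Conditioned chains]\label{ex:cond}
Let $Z$ be a countable homogeneous Markov chain conditioned on an event of positive probability. If a history $u$ ends in $c$, then $\nu^u$ is a normalised restriction of the law of the unconditioned chain started from $c$. Two such measures are proportional on their overlap, so any two histories with the same last letter agree. By Corollary~\ref{cor:countable}, the full conclusion of \cite[Theorem~1]{CHR} holds over $Z$. One instance is simple random walk on $\mathbb Z^3$ conditioned to return to its starting point exactly once, which is not Markov of any finite order.

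By contrast, in the non-Markov image of \cite[Example~1]{CHR} the histories $0101$ and $0111$ do not agree: their likelihood ratio takes the values $2$ and $2/3$.
\end{example}

\begin{example}[A process that is not regular]\label{ex:irreg}
Let $Z=(S,*,S,*,*,\dots)$ with $S$ uniform on $(0,1)$. Condition (I) fails for $T=1$. But a screen at that time makes $S$ conditionally independent of itself, and so determines $S$. At every other time, the present determines the past or the future. Thus every joining of screens is screening, and by Lemma~\ref{lem:red} the conditionally independent coupling of any two lifts is Markov. So (I) need not be necessary without regularity.
\end{example}

\end{document}
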